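# Tight oracle complexity of stochastic SQP for equality constrained optimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We minimize a stochastic objective subject to deterministic nonlinear equality constraints. Our inexact SQP method refreshes the gradient estimate and the constraint linearization on separate schedules. It satisfies the main convergence theorem of Berahas, Bollapragada and Zhou without their condition on the merit parameter. From a feasible start, its sample complexity is that of unconstrained optimization, with no dependence on the curvature or conditioning of the constraints. Those quantities affect only the number of constraint evaluations, for which we prove a matching lower bound. The method also improves the best known exponents for degenerate constraints, tolerates heavy-tailed noise, and needs no constraint qualification when started near the feasible set.

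## 1. Setting

Consider
$$\min_{x\in X} f(x)\quad\text{subject to}\quad c(x)=0,$$
where $X\subseteq\mathbb R^n$ is closed and convex, and $f$ and $c:\mathbb R^n\to\mathbb R^m$ are $C^1$ near $X$. Let $J$ be the Jacobian of $c$ and $N_X$ the normal cone of $X$. Norms are Euclidean or spectral. The KKT residual is
$$\chi(x)=\inf_y\ \operatorname{dist}\big(0,\nabla f(x)+J(x)^\top y+N_X(x)\big).$$
We seek a point with $\chi\le\varepsilon$ and $\|c\|\le\varepsilon_c$. We always assume:

**(A)** On $X$, $\nabla f$ is $L$-Lipschitz, $J$ is $\Gamma$-Lipschitz, and $f\ge f_{\inf}$. Here $L,\Gamma>0$.

Some results also use the following.

**(G)** $\|\nabla f\|\le G$ on $X$.

**(R$_\theta$)** $\operatorname{dist}(0,J(x)^\top c(x)+N_X(x))\ge\mu\|c(x)\|^\theta$ on $X$, where $\mu>0$ and $\theta\ge1$.

**(LICQ)** $X=\mathbb R^n$ and $JJ^\top\succeq\mu^2I$. This implies (R$_1$).

The setting of [1] is (A), (G) and (LICQ); see also Remark 9.

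We can draw independent unbiased samples $\nabla F(x,\xi)$ of $\nabla f(x)$, under one of two models.

**(O$_p$)** $\mathbb E\|\nabla F(x,\xi)-\nabla f(x)\|^p\le\sigma^p$, where $1<p\le2$.

**(O$_{\rm ms}$)** (O$_2$) holds, and $\mathbb E\|\nabla F(x,\xi)-\nabla F(x',\xi)\|^2\le L^2\|x-x'\|^2$.

Let $N_f$ count sampled gradients. Let $N_c$ count *constraint calls*, meaning evaluations of $(c,J)$. The symbol $\lesssim$ hides a constant that depends only on $p$, while $O(\cdot)$ may hide problem constants. For $\varepsilon^2\le LD$, put
$$
S(D)=\begin{cases}\dfrac{LD}{\varepsilon^2}\Big(1+(\sigma/\varepsilon)^{p/(p-1)}\Big)&\text{under (O}_p),\\[2mm]
\dfrac{LD}{\varepsilon^2}\Big(1+\dfrac\sigma\varepsilon\Big)+\dfrac{\sigma^2}{\varepsilon^2}&\text{under (O}_{\rm ms}).\end{cases}
$$
This is the optimal sample complexity of *unconstrained* problems with initial gap $D$ (see Section 8).

## 2. Previous results and what is new

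Berahas, Bollapragada and Zhou [1] prove that the expected model reductions of their adaptive sampling SQP method are summable. Besides a norm test (their Condition 4.1), they need Condition 4.4. This requires the denominator in the merit parameter update to have small relative error in every realization. They obtain $O(\varepsilon^{-2})$ iterations and $O(\varepsilon^{-2(1+\nu)})$ samples for any $\nu>1$.

The best other results I know of are these.

- Under (LICQ), $O(\varepsilon^{-4})$ samples suffice [3, 4]. Berahas, Bollapragada and Gupta [2] attain this together with $O(\varepsilon^{-2})$ linear solves. Feasibility costs $O(\varepsilon_c^{-1})$ iterations in [4, 5]. Gratton and Toint [6] obtain the optimal iteration rate without a merit function.
- Under (O$_{\rm ms}$) and a constraint qualification, $O(\varepsilon^{-3})$ samples suffice; see [8] and its references.
- Under (R$_\theta$), Lu, Mei and Xiao [7] obtain sure $\varepsilon$-feasibility. They use $\tilde O(\varepsilon^{-\max\{4,2\theta\}})$ samples under (O$_2$) and $\tilde O(\varepsilon^{-\max\{\theta+2,2\theta\}})$ under (O$_{\rm ms}$), with the same order of constraint calls.
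- Without a constraint qualification, O'Neill and Tang [5] obtain $O(\varepsilon^{-4})$ for stationarity, provided the merit parameter stays bounded away from zero.
- Heavy-tailed noise is studied in [9, 10]. Under (O$_p$), [9] proves asymptotic convergence.
- With exact gradients, $O(\varepsilon^{-2})$ calls suffice under a local nonsingularity condition [11].

Under (LICQ) the exponents 4 and 3 are optimal. However, the constants in these sample bounds grow with $\Gamma$ and $1/\mu$, and I know of no lower bound in terms of those parameters. This paper proves the following bounds, stated for small $\varepsilon$ and with $D$ the initial gap.

| Setting | Samples | Constraint calls |
|---|---|---|
| (LICQ), (G), any start | $\lesssim S(D)$ | $\lesssim\frac{\Gamma GD}{\mu\varepsilon^2}+\log\log\frac1{\varepsilon_c}$ |
| (R$_\theta$), (G), $1<\theta<2$, $\varepsilon_c=\varepsilon$ | $O(\varepsilon^{-4})$; $O(\varepsilon^{-3})$ | $O(\varepsilon^{-\theta-1})$ |
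| (R$_\theta$), (G), $\theta>2$, $\varepsilon_c=\varepsilon$ | $O(\varepsilon^{-\theta-2})$; $O(\varepsilon^{-\theta-1})$ | $O(\varepsilon^{1-2\theta})$ |
| (A) only, nearly feasible start | $\lesssim S(D)$ | $\lesssim1+\frac{\Gamma D^2}{\varepsilon_c\varepsilon^2}$ |

Paired entries refer to (O$_2$) and (O$_{\rm ms}$), respectively. The new points are:

1. The sample bounds in the first and last rows equal the unconstrained ones in all parameters, also for $p<2$.
2. The sample exponents of [7] improve for every $\theta>1$ under (O$_{\rm ms}$), and for every $\theta>2$ under (O$_2$).
3. The leading constraint costs in the first and last rows have matching lower bounds. In particular, without a constraint qualification and with $\varepsilon_c=\varepsilon$, the number of constraint calls needed is $\Theta(\varepsilon^{-3})$.
4. The conclusion of the main theorem of [1] holds for our method without Condition 4.4, without unbiasedness, and with an absolute constant in the norm test.

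**Borrowed ideas.** The subproblem is a penalty SQP, or prox-linear, subproblem [15, 16]. With exact gradients, the analysis in [16] already gives an $O(\varepsilon^{-3})$ upper bound in the last row. Separate oracle schedules appear in convex gradient sliding [17], and stale majorants appear in [18]. The descent argument with gradient errors follows [19]. The gradient estimators come from [20, 21], and their projection onto a ball from [7].

## 3. The method and the main theorems

For an *anchor* $b\in X$, define
$$\ell_b(x)=c(b)+J(b)(x-b),\qquad v_b(x)=\|\ell_b(x)\|+\Gamma\|x-b\|^2 .$$
Since $\|c(x)-\ell_b(x)\|\le\frac\Gamma2\|x-b\|^2$, every $x\in X$ satisfies
$$\|c(x)\|+\tfrac\Gamma2\|x-b\|^2\le v_b(x)\le\|c(x)\|+\tfrac{3\Gamma}2\|x-b\|^2. \tag{1}$$

**Algorithm.** The inputs are $x_0\in X$, a penalty $\rho_0>0$, tolerances $\eta_k>0$, and nonincreasing widths $\delta_k>0$ with $\delta_0\ge\|c(x_0)\|$. The widths are either all finite or all $+\infty$. Set $b_0=x_0$ and evaluate $(c,J)$ there. Round $k=0,1,\dots$ is as follows.

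1. Obtain an estimate $g_k$ of $\nabla f(x_k)$. Set $\rho=\rho_k$.
2. Start an *attempt*: set $z=x_k$, $b=b_k$ and $r=\eta_k/(\rho\Gamma)$.
3. With $Q(x)=\langle g_k,x-x_k\rangle+L\|x-x_k\|^2+\rho v_b(x)$, find $x\in X$ and $u$ with $\|u\|\le1$ such that
$$Q(x)\le Q(z),\tag{S1}$$
$$\operatorname{dist}\big(0,\ g_k+2L(x-x_k)+2\rho\Gamma(x-b)+\rho J(b)^\top u+N_X(x)\big)\le\eta_k,\tag{S2}$$
$$\|\ell_b(x)\|-\langle u,\ell_b(x)\rangle\le\Gamma r^2.\tag{S3}$$
4. If $\|x-b\|>r$, *refresh*: evaluate $(c,J)$ at $x$, set $b=z=x$, and go to step 3.
5. If $v_b(x)>\delta_{k+1}$, the attempt *fails*: double $\rho$ and go to step 2.
6. Set $(x_{k+1},b_{k+1},\rho_{k+1})=(x,b,\rho)$.

The minimizer of the strongly convex function $Q$ over $X$ satisfies (S1)–(S3) for a suitable $u$, so step 3 is an inexact convex solve. When $X=\mathbb R^n$, that minimizer solves an ordinary SQP linear system whenever the system's multiplier has norm at most $\rho$. Only step 1 uses samples. All choices are assumed measurable.

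Write $\Delta=f(x_0)-f_{\inf}$ and $e_k=\|g_k-\nabla f(x_k)\|$.

**Theorem 1 (norm test).** Assume (A), (G) and (R$_1$). Let $\sum_k\delta_k<\infty$ and $\eta_k=\frac15\rho_0\sqrt{\Gamma\delta_{k+1}}$. Suppose the estimates, possibly biased, satisfy
$$\mathbb E e_k^2\le\tfrac1{250}\mathbb E\chi(x_k)^2+\nu_k,\qquad \nu_k\ge0,\quad\textstyle\sum_k\nu_k<\infty .$$
Then $\|c(x_k)\|\le\delta_k$ surely, $\rho_k$ is almost surely eventually constant, and
$$\sum_{k\ge0}\mathbb E\chi(x_k)^2\lesssim L\Delta+\chi(x_0)^2+L\delta_0\Big(\rho_0+\frac G\mu+\frac{L\delta_0}{\mu^2}\Big)+\sum_{k\ge0}(\eta_k^2+\nu_k).$$

For the complexity bounds we use the following estimators, with fresh samples in each round.

- **Under (O$_p$).** Form nine independent means of $B=\max\{1,\lceil(24\sigma/\varepsilon)^{p/(p-1)}\rceil\}$ samples each. Around each mean, take the smallest ball that contains five of the nine. Return the center of the smallest of these balls.
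- **Under (O$_{\rm ms}$).** Let $q=\max\{1,\lceil\sigma/\varepsilon\rceil\}$. If $q$ divides $k$, let $\hat g_k$ be a mean of $q^2$ samples. Otherwise, obtain $\hat g_k$ by adding to $\hat g_{k-1}$ a mean of $8q$ differences $\nabla F(x_k,\xi)-\nabla F(x_{k-1},\xi)$. Return $\hat g_k$.

**Theorem 2 (complexity).** Assume (A), either noise model, and $\|c(x_0)\|\le\delta$ with $\delta>0$. Let $0<\varepsilon\le\sqrt{LD}$, $\eta_k=\varepsilon$ and $K=\lceil LD/\varepsilon^2\rceil$. Let $\hat x$ be uniform on $x_1,\dots,x_K$. Consider two cases.

**(a)** Assume (R$_\theta$), (G) and $\varepsilon\le G$. Let
$$\Lambda=\frac{G}{\mu(\delta/2)^{\theta-1}}+\frac{\varepsilon}{\sqrt{\Gamma\delta}},\qquad D\ge\Delta+\Lambda\delta .$$
Use $\delta_k=\delta$ and $\rho_0=5\varepsilon/\sqrt{\Gamma\delta}$. Let $g_k$ be the returned estimate projected onto the ball $\{\|g\|\le G\}$. Then $\|c(\hat x)\|\le\delta$ surely.

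**(b)** Assume nothing further. Let $D\ge\Delta$ and $\Lambda=D/\delta$. Use $\delta_k=\infty$, $\rho_0=\Lambda$ and unprojected estimates. Then $\mathbb E\|c(\hat x)\|\lesssim\delta$.

In both cases,
$$\mathbb E\chi(\hat x)^2\lesssim\varepsilon^2,\qquad N_f\lesssim S(D),\qquad \mathbb EN_c\lesssim1+\frac{\Gamma\Lambda D}{\varepsilon^2},$$
and the expected number of subproblems is $\lesssim(L+\Gamma\Lambda)D/\varepsilon^2$.

Under (O$_p$), the projection in (a) can be omitted in two situations:

- **(a′)** $LD\varepsilon^2\le G^4$. The iteration then uses none of $G,\mu,\theta$.
- **(a″)** $X=\mathbb R^n$. Assumption (G) is then dropped, and $G$ is replaced by $\sqrt{LD}$.

The next two corollaries allow any starting point $x_{\rm in}\in X$.

**Corollary 3 (the setting of [1]).** Assume (A), (G), (LICQ) and either noise model. Let $D>0$ satisfy $D\ge f(x_{\rm in})-f_{\inf}+G\|c(x_{\rm in})\|/\mu$. There is $\varepsilon_0=\varepsilon_0(L,\Gamma,G,\mu,D)>0$ with the following property. For all $\varepsilon\le\varepsilon_0$ and $\varepsilon_c>0$, one can find $\hat x$ with $\mathbb E\chi(\hat x)^2\le\varepsilon^2$ and, surely, $\|c(\hat x)\|\le\varepsilon_c$, using
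$$N_f\lesssim S(D),\qquad \mathbb EN_c\lesssim\frac{\Gamma GD}{\mu\varepsilon^2}+\log\log(3+\varepsilon_c^{-1}).$$

**Corollary 4 (the setting of [7]).** Assume (A), (G) and (R$_\theta$). Let $D_\varepsilon$ equal $1$ if $\theta<2$, $\log(1/\varepsilon)$ if $\theta=2$, and $\varepsilon^{2-\theta}$ if $\theta>2$. As $\varepsilon\to0$, one can find $\hat x$ with $\mathbb E\chi(\hat x)^2\le\varepsilon^2$ and, surely, $\|c(\hat x)\|\le\varepsilon$. The costs are $\mathbb EN_c=O(D_\varepsilon\varepsilon^{-\theta-1})$ and
$$N_f=O\big(D_\varepsilon\varepsilon^{-(3p-2)/(p-1)}\big)\ \text{under (O}_p),\qquad N_f=O(D_\varepsilon\varepsilon^{-3})\ \text{under (O}_{\rm ms}).$$

**Theorem 5 (lower bound).** There is an absolute constant $c_1>0$ with the following property. Let $G^2\le L\Delta$, $\varepsilon\le G/2$ and $\varepsilon_c\le\mu\Delta/(4G)$. Consider the instances, in all dimensions, with $m=1$ that satisfy (A), (G), (LICQ), $c(x_0)=0$ and $f(x_0)-f_{\inf}\le\Delta$.

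Suppose that on each such instance, with probability greater than $1/2$, a randomized algorithm makes at most $N$ constraint calls and returns a point with $\chi\le\varepsilon$ and $|c|\le\varepsilon_c$. Then, even if $f$ is known exactly,
$$N+2\ge c_1\frac{\Gamma G\Delta}{\mu\varepsilon^2}.$$
If the guarantee is required without (G) and (LICQ), then for all $\varepsilon\le\frac12\sqrt{L\Delta}$ and $\varepsilon_c>0$,
$$N+2\ge \frac{c_1}4\,\frac{\Gamma\Delta^2}{\varepsilon_c\varepsilon^2}.$$

By Markov's inequality, guarantees in expectation obey the same lower bounds up to constants. The restriction $G^2\le L\Delta$ is natural in view of (a″).

## 4. Pathwise analysis

This section holds for arbitrary vectors $g_k$. Put
$$v_k=v_{b_k}(x_k),\qquad s_k=\|x_{k+1}-x_k\|,\qquad \mathcal E_K=\sum_{k<K}e_k^2,$$
$$\Phi_k=f(x_k)-f_{\inf}+\rho_kv_k,\qquad W_K=\Delta+\rho_0\|c(x_0)\|+(\rho_K-\rho_0)\delta_0+\mathcal E_K/L .$$
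With infinite widths no attempt fails, and the term $(\rho_K-\rho_0)\delta_0$ is read as zero. With finite widths,
$$W_K\le\Delta+\rho_K\delta_0+\mathcal E_K/L.\tag{2}$$
The sequence $W_K$ is nondecreasing. By (1) and step 5, $\|c(x_k)\|\le v_k\le\delta_k$.

**Proposition 6.** Under (A), every attempt is finite. After $K\ge1$ completed rounds,
$$\Phi_K+\frac L4\sum_{k<K}s_k^2\le W_K,\tag{3}$$
$$\sum_{k=1}^K\chi(x_k)^2\le111\,LW_K+48\sum_{k<K}\eta_k^2,\tag{4}$$
$$N_c\le1+\frac{4\rho_K\Gamma W_K}{\min_{k<K}\eta_k^2}.\tag{5}$$

*Proof.* An attempt in round $k$ starts with $Q(z)=\rho v_k$. Step 3 does not increase $Q$. A refresh replaces $v_b(x)$ by $v_x(x)=\|c(x)\|$. By (1), this lowers $Q(x)$ by at least $\rho\Gamma r^2/2=\eta_k^2/(2\rho\Gamma)$. So the point computed after $j$ refreshes satisfies
$$\langle g_k,x-x_k\rangle+L\|x-x_k\|^2+\rho v_b(x)+\frac{j\eta_k^2}{2\rho\Gamma}\le\rho v_k.\tag{6}$$
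Smoothness and Young's inequality give
$$f(x)\le f(x_k)+\langle g_k,x-x_k\rangle+\tfrac{3L}4\|x-x_k\|^2+e_k^2/L.$$
Combining these,
$$f(x)-f_{\inf}+\rho v_b(x)+\frac L4\|x-x_k\|^2+\frac{j\eta_k^2}{2\rho\Gamma}\le\Phi_k+(\rho-\rho_k)v_k+\frac{e_k^2}L.\tag{7}$$
This bounds $j$, so the attempt is finite.

In a completed round, the right side of (7) is at most $\Phi_k+W_{k+1}-W_k$. Let $j_k$ count the refreshes in the successful attempt of round $k$. Since $\Phi_0=W_0$, summing (7) over successful attempts gives
$$\Phi_K+\sum_{k<K}\Big(\frac L4s_k^2+\frac{j_k\eta_k^2}{2\rho_{k+1}\Gamma}\Big)\le W_K.$$
This proves (3). With $\eta=\min_{k<K}\eta_k$, it also gives $\sum_kj_k\le2\rho_K\Gamma W_K/\eta^2$.

By (7) and $\Phi_k\le W_k$, a failed attempt with penalty $\rho$ has at most $2\rho\Gamma W_K/\eta^2$ refreshes. The penalties of the failed attempts are $\rho_0,2\rho_0,\dots,\rho_K/2$, and their sum is less than $\rho_K$. This proves (5).

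Finally, consider the end of round $k$ and use the multiplier $y=\rho u$. We have $\|\nabla f(x_{k+1})-g_k\|\le e_k+Ls_k$ and
$$\rho\|J(x_{k+1})-J(b)\|\le\rho\Gamma\|x_{k+1}-b\|\le\eta_k .$$
Hence (S2) gives $\chi(x_{k+1})\le e_k+3Ls_k+4\eta_k$, and so
$$\chi(x_{k+1})^2\le3e_k^2+27L^2s_k^2+48\eta_k^2.$$
Summing, and using (3) and $\mathcal E_K\le LW_K$, proves (4). ∎

The next lemma is a standard consequence of a lower bound on the slope; compare [22].

**Lemma 7.** Assume (R$_\theta$). Let $x\in X$, $\tau,w>0$ and $\lambda=\mu\tau^{\theta-1}$. If $\|c(x)\|-\lambda w\ge\tau$, then some $z\in X$ satisfies $\|z-x\|\le w$ and $\|c(z)\|\le\|c(x)\|-\lambda w$.

*Proof.* Suppose not, and let $Y=\{z\in X:\|z-x\|\le w\}$. By compactness, $\min_Y\|c\|>\|c(x)\|-\lambda'w$ for some $\lambda'\in(0,\lambda)$. Let $z$ minimize $\|c(z)\|+\lambda'\|z-x\|$ over $Y$. Comparison with $x$ shows that $\|z-x\|<w$. Also $\|c(z)\|>\tau$. First-order optimality gives
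$$\operatorname{dist}\big(0,J(z)^\top c(z)/\|c(z)\|+N_X(z)\big)\le\lambda'.$$
By (R$_\theta$), the left side is at least $\mu\|c(z)\|^{\theta-1}\ge\lambda$. This is a contradiction. ∎

**Lemma 8 (the penalty stays bounded).** Assume (A), (R$_\theta$) and finite widths. Put $\lambda=\mu(\delta_{k+1}/2)^{\theta-1}$. An attempt in round $k$ succeeds whenever
$$\rho\ge\bar\rho_k:=\max\Big\{\frac{5\|g_k\|}\lambda,\ \frac{20\eta_k}\lambda,\ \frac{5\eta_k}{\sqrt{\Gamma\delta_{k+1}}},\ \frac{100L(\delta_k-\delta_{k+1})}{\lambda^2}\Big\}.$$
Hence every round ends, and $\rho_K\le\max\{\rho_0,2\max_{k<K}\bar\rho_k\}$.

*Proof.* Suppose the attempt fails at $(x,u,b)$. Then $\|x-b\|\le r$ and $v_b(x)>\delta_{k+1}$. The bound on $\rho$ gives $\Gamma r^2\le\delta_{k+1}/25$ and $\Gamma r=\eta_k/\rho\le\lambda/20$.

Let $\tilde g=g_k+2L(x-x_k)$. By (6),
$$\|\tilde g\|^2=\|g_k\|^2+4L\big(\langle g_k,x-x_k\rangle+L\|x-x_k\|^2\big)\le\|g_k\|^2+4L\rho(\delta_k-\delta_{k+1})\le2(\rho\lambda/5)^2 .$$
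Thus $(\|\tilde g\|+\eta_k)/\rho\le0.35\lambda$. For every $z\in X$, convexity, (S3) and (S2) give
$$
\begin{aligned}
v_b(z)&\ge\langle u,\ell_b(z)\rangle+\Gamma\|z-b\|^2\\
&\ge v_b(x)-\Gamma r^2+\langle J(b)^\top u+2\Gamma(x-b),z-x\rangle\\
&\ge v_b(x)-\Gamma r^2-0.35\lambda\|z-x\|.
\end{aligned}\tag{8}
$$

Take $w=10\Gamma r^2/\lambda$, so that $w\le r/2$. By (1),
$$\|c(x)\|-\lambda w>\delta_{k+1}-11.5\,\Gamma r^2>\delta_{k+1}/2 .$$
Apply Lemma 7 with $\tau=\delta_{k+1}/2$, and then (1). This gives $z\in X$ with $\|z-x\|\le w$ and
$$v_b(z)\le v_b(x)-\lambda w+\tfrac32\Gamma(r+w)^2\le v_b(x)-6\Gamma r^2.\tag{9}$$
But (8) gives $v_b(z)\ge v_b(x)-4.5\,\Gamma r^2$. This is a contradiction. ∎

**Remark 9.** In [1], the bounds in (A), (G) and (LICQ) are assumed only on an open convex set containing the iterates. Theorem 1, Theorem 2(a) and Corollary 3 also hold in that form, provided the set contains every point the method computes.

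The only auxiliary points in the proofs come from Lemma 7. Under (LICQ) they can be replaced by
$$z=x-\mu w\,J(b)^\dagger\ell_b(x)/\|\ell_b(x)\|.$$
This point satisfies $\|z-x\|\le w$ and $\|\ell_b(z)\|=\|\ell_b(x)\|-\mu w$. That yields (9) directly and, with $b=x$, also (10) below.

## 5. Proof of Theorem 1

For $k<K$ we have $\|g_k\|\le G+\sqrt{\mathcal E_K}$. Lemma 8 with $\lambda=\mu$ gives
$$\rho_K\le2\rho_0+\frac{10G+10\sqrt{\mathcal E_K}+40\eta_0}\mu+\frac{200L\delta_0}{\mu^2}.$$
Let $a=L\delta_0/\mu$. Insert this bound into (2), and use $10a\sqrt{\mathcal E_K}\le25a^2+\mathcal E_K$ and $2a\eta_0\le a^2+\eta_0^2$. The result is $LW_K\le A+2\mathcal E_K$, where $A$ is deterministic and
$$A\lesssim L\Delta+L\delta_0\rho_0+aG+a^2+\eta_0^2.$$

The sum $T_K=\sum_{k=0}^K\mathbb E\chi(x_k)^2$ is finite because $\chi\le G$. By (4) and the norm test,
$$T_K\le\chi(x_0)^2+111A+\tfrac{222}{250}T_K+222\sum_k\nu_k+48\sum_k\eta_k^2.$$
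Rearranging and letting $K\to\infty$ proves the stated bound. It follows that $\mathbb E\mathcal E_\infty<\infty$. Hence $\rho_K$ is almost surely bounded, and it doubles only finitely often. ∎

**Comparison with [1].** The model reduction in [1] is $\Delta l=-\tau\nabla f^\top d+\|c\|_1$, where $0<\tau\le\tau_{-1}$ and $d$ is the exact SQP step. Let $Z$ be an orthonormal basis of $\ker J$, and put $d_N=-J^\dagger c$. Then
$$d=d_N-Z(Z^\top HZ)^{-1}Z^\top(\nabla f+Hd_N),$$
where $H$ is bounded and $Z^\top HZ\succeq\zeta I$. Since $\|Z^\top\nabla f\|=\chi\le G$ and $\|d_N\|\le\|c\|/\mu$,
$$\Delta l\le(\tau_{-1}/\zeta)\chi^2+O(\|c\|).$$

So their Condition 4.1, with coefficient at most $\zeta/(250\tau_{-1})$, implies our norm test with $\nu_k=O(\delta_k)$. Their predetermined error schedule also implies it. Theorem 1 then gives $\sum_k\mathbb E\Delta l_k<\infty$ along our iterates, which is the conclusion of their main theorem.

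## 6. Proof of Theorem 2

**Lemma 10.** The estimator for (O$_p$) satisfies $\mathbb Ee_k^4\le\varepsilon^4$.

*Proof.* Condition on the past. Let $\omega_1,\dots,\omega_B$ be the centered samples in one mean. Symmetrization and Jensen's inequality give
$$\mathbb E\Big\|\sum\omega_i\Big\|\le2\,\mathbb E\Big(\sum\|\omega_i\|^2\Big)^{1/2}\le2\,\mathbb E\Big(\sum\|\omega_i\|^p\Big)^{1/p}\le2\sigma B^{1/p}.$$
So each mean has expected error at most $a=\varepsilon/12$.

Let $R$ be the fifth smallest of the nine errors. Independence and Markov's inequality give $\mathbb P(R>t)\le126(a/t)^5$. Therefore
$$\mathbb ER^4\le(3a)^4+\int_{3a}^\infty504a^5t^{-2}\,dt=249a^4.$$
Five means lie within $R$ of $\nabla f(x_k)$. The selected ball thus has radius at most $2R$, and it contains one of those five. Hence $e_k\le3R$, and $81\cdot249a^4\le\varepsilon^4$. ∎

Under (G), projection does not increase the error. Note also that $LD\le K\varepsilon^2\le2LD$.

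**Step 1: cases (a) and (b).** In (a), Lemma 8 gives $\rho_K\lesssim\Lambda$ surely. In (b), $\rho_K=\Lambda$. In both cases
$$W_K\le CD+\mathcal E_K/L$$
for an absolute constant $C$. Under (O$_p$), Lemma 10 then gives $\mathbb EW_K\lesssim D$.

Under (O$_{\rm ms}$), the error of $\hat g_k$ has second moment at most $\varepsilon^2$ when $q$ divides $k$. At other indices, it changes by a martingale difference with conditional second moment at most $L^2s_{k-1}^2/(8q)$. Induction using (3) shows that all these moments are finite. Each step affects at most $q$ errors, so (3) gives
$$\mathbb E\mathcal E_K\le K\varepsilon^2+\frac{L^2}8\sum_{k<K}\mathbb Es_k^2\le2LD+\frac L2\mathbb EW_K.$$
Again $\mathbb EW_K\lesssim D$. Under either noise model, it follows that $\mathbb E[\rho_KW_K]\lesssim\Lambda D$.

**Step 2: cases (a′) and (a″).** Write $\|Y\|_2=(\mathbb EY^2)^{1/2}$ for a random variable $Y$. By Lemma 10, $\|\mathcal E_K\|_2\le K\varepsilon^2\le2LD$.

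In (a′), $\mathbb E\max_{k<K}e_k^4\le K\varepsilon^4\le2G^4$. Lemma 8 gives $\|\rho_K\|_2\lesssim\Lambda$, and then (2) gives $\|W_K\|_2\lesssim D$.

In (a″), smoothness on $\mathbb R^n$ and (3) give, for $k<K$,
$$\|\nabla f(x_k)\|^2\le2L(f(x_k)-f_{\inf})\le2LW_K .$$
Also $e_k^2\le LW_K$. With $G=\sqrt{LD}$, Lemma 8 gives $\rho_K\lesssim\Lambda(1+\sqrt{W_K/D})$. By (2),
$$W_K\lesssim D+\sqrt{DW_K}+\mathcal E_K/L,$$
so $W_K\lesssim D+\mathcal E_K/L$. Once more, $\|W_K\|_2\lesssim D$ and $\|\rho_K\|_2\lesssim\Lambda$.

In both cases, the Cauchy–Schwarz inequality gives $\mathbb E[\rho_KW_K]\lesssim\Lambda D$.

**Step 3: conclusion.** Dividing (4) by $K$ gives $\mathbb E\chi(\hat x)^2\lesssim\varepsilon^2$. Inequality (5) gives the bound on $\mathbb EN_c$. Feasibility in (a) holds by construction. In (b), $\Lambda\|c(x_k)\|\le\Phi_k\le W_K$, so $\mathbb E\|c(\hat x)\|\lesssim\delta$.

The number of samples is $9BK$ under (O$_p$), and at most $\lceil K/q\rceil q^2+16qK$ under (O$_{\rm ms}$). Each is $\lesssim S(D)$.

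The number of subproblems is at most $N_c+K+\log_2(\rho_K/\rho_0)$. The last term is zero in (b). In (a), its expectation is $\lesssim\Lambda/\rho_0\le\sqrt{\Gamma\Lambda D}/\varepsilon$, because $\Lambda\delta\le D$. ∎

## 7. Arbitrary starting points

The following feasibility phase uses no samples. While $a:=\|c(x)\|>\delta$, put $t=\max\{3a/4,\min_Xv_x\}$. Then replace $x$ by its projection $x^+$ onto the convex set $\{z\in X:v_x(z)\le t\}$.

**Lemma 11.** Assume (A) and (R$_\theta$), and let $a_0=\|c(x_{\rm in})\|>\delta$. The phase ends after at most
$$1+4\log\frac{a_0}\delta+\frac{6\cdot4^{\theta-1}\Gamma}{\mu^2}\int_\delta^{a_0}a^{2-2\theta}\,da$$
steps. Their total length is at most
$$\frac{5\cdot2^{\theta-1}}\mu\int_0^{a_0}\max\{a,\delta\}^{1-\theta}\,da.$$

*Proof.* Consider one step. Put
$$\lambda=\mu(a/2)^{\theta-1},\qquad w=\min\Big\{\frac a{2\lambda},\frac\lambda{3\Gamma}\Big\},\qquad d=a-\|c(x^+)\|.$$
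By (1), $d\ge a-t$. Lemma 7 and (1) give $z\in X$ with $\|z-x\|\le w$ and
$$v_x(z)\le a-\lambda w+\tfrac32\Gamma w^2\le a-\lambda w/2.\tag{10}$$
Hence
$$d\ge\lambda w/2=\min\{a/4,\ \lambda^2/(6\Gamma)\}.\tag{11}$$

We claim that $\|x^+-x\|\le5d/\lambda$. If $w=a/(2\lambda)$, then $v_x(z)\le3a/4\le t$, so $\|x^+-x\|\le w\le2d/\lambda$.

Otherwise, (11) gives $1/\Gamma\le6d/\lambda^2$, and it suffices to show $\Gamma\|x^+-x\|^2\le3d$. If $t=3a/4$, this follows from $\Gamma\|x^+-x\|^2\le t$ and $d\ge a/4$. If $t>3a/4$, then $x^+$ minimizes $v_x$ over $X$, and strong convexity gives $\Gamma\|x^+-x\|^2\le a-t\le d$. The claim follows.

The intervals $[a-d,a]$ of successive steps have disjoint interiors, and $\lambda$ is nondecreasing in $a$. Summing $5d/\lambda$ gives the length bound. Summing $1\le d\,(4/a+6\Gamma/\lambda^2)$ over all steps but the last gives the step count. ∎

**Proof of Corollary 3.** Put $M=L+\Gamma G/\mu$ and $\delta=\mu\varepsilon/M$. The feasibility phase takes $O(\log(1/\varepsilon))$ steps, of total length at most $5\|c(x_{\rm in})\|/\mu$. Its output $x_0$ therefore has $\Delta\le5D$.

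As $\varepsilon\to0$, we have $\Lambda\to G/\mu$ and $\Lambda\delta\to0$. So for small $\varepsilon$, Theorem 2(a) applies with $6D$ in place of $D$. The expected number of constraint calls so far is then $\lesssim\Gamma GD/(\mu\varepsilon^2)$.

From the output, take Newton steps $x^+=x-J(x)^\dagger c(x)$. Each has length at most $\|c(x)\|/\mu$ and satisfies $\|c(x^+)\|\le\Gamma\|c(x)\|^2/(2\mu^2)$. For small $\varepsilon$ we have $\delta\le\min\{1,\mu^2/\Gamma\}$, so the violation after $j$ steps is at most $2^{1-2^j}\delta$. Thus $\lesssim1+\log\log(3+\varepsilon_c^{-1})$ steps reach $\varepsilon_c$, and their total length is at most $2\delta/\mu$.

Least-squares multipliers have norm at most $G/\mu$, so $\chi$ is $M$-Lipschitz. The Newton steps therefore increase $\chi$ by at most $2\varepsilon$. Rescaling $\varepsilon$ by a constant completes the proof. ∎

**Proof of Corollary 4.** Take $\delta=\varepsilon$. By Lemma 11 and (G), the feasibility phase gives $\Delta=O(D_\varepsilon)$. It takes $O(\varepsilon^{-1})$ steps if $\theta\le2$, and $O(\varepsilon^{3-2\theta})$ steps otherwise. Both counts are within the claimed bound.

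In Theorem 2(a), $\Lambda=O(\varepsilon^{1-\theta})$ and $\Lambda\delta=O(D_\varepsilon)$. Apply that theorem with $D$ a sufficiently large multiple of $D_\varepsilon$, and rescale $\varepsilon$ by a constant. ∎

## 8. Lower bounds

We use the following result of Carmon, Duchi, Hinder and Sidford [12, Theorem 2, for Lipschitz gradients].

> There is an absolute constant $c_0>0$ with the following property. Fix $\Gamma,H,\gamma>0$ and a randomized algorithm that queries function values and derivatives. Then there are a dimension $d$ and a function $h:\mathbb R^d\to\mathbb R$, with $\Gamma$-Lipschitz gradient and $h(0)-\inf h\le H$, such that, with probability at least $1/2$, every query with index less than $c_0\Gamma H/\gamma^2$ has $\|\nabla h\|>\gamma$.

**Proof of Theorem 5.** We make the feasible set a rescaled graph of such a function. Put
$$T=\frac\Delta{2G},\qquad H=\frac{\mu T}2,\qquad\gamma=\frac{2\mu\varepsilon}G.$$
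Define $\psi$ by $\psi(0)=0$ and $\psi'(t)=\min\{G,\max\{0,G+L(t+T)\}\}$. For any $h$ with $\Gamma$-Lipschitz gradient and $h(0)-\inf h\le H$, set
$$f(z,t)=\psi(t),\qquad c(z,t)=\mu t-h(z)+h(0),\qquad x_0=(0,0).$$

This instance is in the stated class. Indeed, $\nabla f$ is $L$-Lipschitz and bounded by $G$, and
$$f(x_0)-\inf f=GT+G^2/(2L)\le\Delta.$$
The Jacobian $J=(-\nabla h^\top,\mu)$ is $\Gamma$-Lipschitz with norm at least $\mu$, and $c(x_0)=0$.

Suppose $|c(z,t)|\le\varepsilon_c$. Since $\varepsilon_c\le H$, we get $\mu t\ge-2H$, that is, $t\ge-T$. So $\nabla f(z,t)=(0,G)$. Its distance from the line spanned by $J^\top$ is
$$\chi(z,t)=\frac{G\|\nabla h(z)\|}{\sqrt{\mu^2+\|\nabla h(z)\|^2}}.$$
If also $\chi(z,t)\le\varepsilon\le G/2$, then $\|\nabla h(z)\|\le\gamma$.

Now simulate the constrained algorithm. Query $h$ once at $0$, once for each constraint call, and once at the output. For every such $h$, with probability greater than $1/2$, one of the first $N+2$ queries has $\|\nabla h\|\le\gamma$. The cited result gives
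$$N+2\ge\frac{c_0\Gamma H}{\gamma^2}=\frac{c_0}{16}\,\frac{\Gamma G\Delta}{\mu\varepsilon^2}.$$
For the second claim, choose $G=\sqrt{L\Delta}$ and $\mu=4G\varepsilon_c/\Delta$. ∎

**Samples.** Any unconstrained objective $f_0$ embeds as $f(z,t)=f_0(z)$ with $c(z,t)=\mu t$. Then $\chi=\|\nabla f_0\|$, and constraint calls reveal nothing about $f_0$. Unconstrained lower bounds therefore transfer for every $\Gamma$ and $\mu$.

Let $\varepsilon$ be below a small constant times $\sqrt{L\Delta}$. Arjevani et al. [13] show that randomized algorithms need $\Omega(L\Delta\sigma^2/\varepsilon^4)$ samples under (O$_2$), and $\Omega(L\Delta\sigma/\varepsilon^3+\sigma^2/\varepsilon^2)$ under (O$_{\rm ms}$). Together with [12], this gives $\Omega(S(\Delta))$. For $p<2$, the corresponding bound is known for zero-respecting algorithms [14]. These sample lower bounds do not impose (G), and neither do cases (a″) and (b) of Theorem 2.

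## 9. Limitations

- The results concern a new algorithm. I do not claim that the algorithm of [1] converges without Condition 4.4.
- The method uses $L$ and $\Gamma$, as the analysis in [1] does. The batch sizes use $\sigma$ and $p$, and the number of rounds uses $D$.
- The bounds count oracle calls and convex subproblems. The method of [7] needs only projections onto $X$, so our improvement over it is in samples and constraint calls, not necessarily in arithmetic.
- I do not prove that the $\log\log$ term in Corollary 3, or the constraint cost for $\theta>1$, is optimal.

## References

1. A. S. Berahas, R. Bollapragada, B. Zhou. An adaptive sampling sequential quadratic programming method for equality constrained stochastic optimization. arXiv:2206.00712.
2. A. S. Berahas, R. Bollapragada, S. Gupta. Retrospective approximation sequential quadratic programming for stochastic optimization with general deterministic nonlinear constraints. arXiv:2505.19382.
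3. F. E. Curtis, M. J. O'Neill, D. P. Robinson. Worst-case complexity of an SQP method for nonlinear equality constrained stochastic optimization. arXiv:2112.14799.
4. M. J. O'Neill. A two stepsize SQP method for nonlinear equality constrained stochastic optimization. arXiv:2408.16656.
5. M. J. O'Neill, A. Tang. Complexity of an inexact stochastic SQP algorithm for equality constrained optimization. arXiv:2604.14351.
6. S. Gratton, Ph. L. Toint. An objective-function-free algorithm for nonconvex stochastic optimization with deterministic equality and inequality constraints. arXiv:2603.29685.
7. Z. Lu, S. Mei, Y. Xiao. Variance-reduced first-order methods for deterministically constrained stochastic nonconvex optimization with strong convergence guarantees. arXiv:2409.09906.
8. Y. Cui, Q. Shi, X. Wang, X. Xiao. A Fletcher's augmented Lagrangian-based stochastic first-order method for nonconvex equality-constrained optimization. arXiv:2606.28230.
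9. H. Wang, Y. Fang, S. Na. TR-SSQP: A trust-region method for constrained stochastic optimization under heavy-tailed noise. arXiv:2609.30732.
10. Y. Fang, J. Lavaei, S. Na. High probability complexity bounds of trust-region stochastic sequential quadratic programming with heavy-tailed noise. Preprint, 2025.
11. S. Zuo, Q. Lin, W. Liu, Y. Xu. First-order smoothed exact-penalty methods for equality-constrained regularized nonconvex optimization. arXiv:2611.19887.
12. Y. Carmon, J. C. Duchi, O. Hinder, A. Sidford. Lower bounds for finding stationary points I. *Math. Program.* 184 (2020).
13. Y. Arjevani, Y. Carmon, J. C. Duchi, D. J. Foster, N. Srebro, B. Woodworth. Lower bounds for non-convex stochastic optimization. *Math. Program.* 199 (2023).
14. Z. Liu, Z. Zhou. Nonconvex stochastic optimization under heavy-tailed noises: optimal convergence without gradient clipping. ICLR 2025.
15. R. Fletcher. *Practical Methods of Optimization*, 2nd ed. Wiley, 1987.
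16. D. Drusvyatskiy, C. Paquette. Efficiency of minimizing compositions of convex functions and smooth maps. *Math. Program.* 178 (2019).
17. G. Lan. Gradient sliding for composite optimization. *Math. Program.* 159 (2016).
18. J. Mairal. Incremental majorization-minimization optimization with application to large-scale machine learning. *SIAM J. Optim.* 25 (2015).
19. Y. Xu, R. Jin, T. Yang. Non-asymptotic analysis of stochastic methods for non-smooth non-convex regularized problems. NeurIPS 2019.
20. D. Hsu, S. Sabato. Loss minimization and parameter estimation with heavy tails. *JMLR* 17 (2016). The selection rule goes back to Nemirovski and Yudin.
21. C. Fang, C. J. Li, Z. Lin, T. Zhang. SPIDER: near-optimal non-convex optimization via stochastic path-integrated differential estimator. NeurIPS 2018.
22. A. D. Ioffe. Metric regularity and subdifferential calculus. *Russian Math. Surveys* 55 (2000).
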